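\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\a{\alpha}
\def\cQ{{\cal Q}}
\def\Tr{{\rm Tr}\,}
\def\aD{{\sf D}}
\def\aF{{\sf F}}

\title{Super Background Field Method for N=1, 2 and 4 SYM:\\ Solution of the Splitting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Background Field Method (BFM) requires a splitting of the fields in which the quantum fields transform linearly under the background symmetry. Grassi, Hurth and Quadri found such a splitting for five supercharges of pure N=2 super-Yang--Mills theory (SYM) in the Wess--Zumino gauge, at the price of poles in a constant ghost. We solve the splitting problem for all the supercharges of N=1, N=2 and N=4 gauge theories, including matter, open algebras and the Minimal Supersymmetric Standard Model (MSSM). The full BRST differential is made linear by a polynomial canonical transformation whose only denominator is one component of the ghost bilinear $K^M=\e\Gamma^M\e$. No such transformation exists where $K=0$. We then classify the splittings without poles, allowing arbitrary local changes of fields and antifields and any finite set of auxiliary fields. If some field is charged, the only supercharges that can be made linear are those of one chirality in N=1 SYM without charged matter. In particular, the pole of the N=2 splitting cannot be removed, and the MSSM has no regular super BFM in the Wess--Zumino gauge, even for a single supercharge.
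\end{abstract}

\section{Introduction}

The background field method (BFM) is useful because it supplements the non-linear Slavnov--Taylor identities with linear Ward--Takahashi (WT) identities \cite{KSZ,Abbott}. This requires the quantum fields to transform linearly under the background symmetry. In Yang--Mills theory it is enough to write each field as a sum of a background and a quantum part, while in sigma models one needs normal coordinates \cite{HPS}. The search for suitable variables is called the {\it splitting problem}.

Supersymmetry in the Wess--Zumino (WZ) gauge is non-linear, and its splitting problem was posed by Grassi, Hurth and Quadri \cite{GHQ} in the Batalin--Vilkovisky (BV) formalism. They solved it for five of the eight supercharges of pure N=2 SYM, using the topological twist and off-shell closure. Their variables contain inverse powers of the ghost $\omega$ of the scalar supercharge. They left open the existence of a solution for open algebras, and also the cases which motivated their work, N=1 SYM and the MSSM.

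Later general treatments of the BFM assume generators that are linear in the fields \cite{Anselmi,BBHSS}, or allow the background transformations to be non-linear \cite{dWMR}. Variables in which a supercharge acts linearly are familiar from localization, when that supercharge closes off shell \cite{Pestun,Kallen,JM}. Superspace gives linear background supersymmetry for N=1 and N=2 \cite{GSR,BBKO}, but its quantum fields are not in the WZ gauge and its gauge group is larger. The known restrictions on auxiliary fields \cite{SR,Berkovits}, recently sharpened in \cite{HG}, concern off-shell closure. They do not decide linearity: the N=1 algebra, for instance, closes off shell and is non-linear.

In this paper we settle the problem for N=1, N=2 and N=4 gauge theories. Let $\e$ be the supersymmetry ghost and $K^M=\e\Gamma^M\e$ its bilinear, where $M$ runs over the $d=4$, $6$ or $10$ dimensions of the parent theory. Our first result is that the full BRST differential, with all the supercharges, can be made linear as soon as one component of $K$ is inverted. This contains the case of \cite{GHQ}, where the component is $\omega^2$, and it covers the MSSM. For closed algebras the construction is a uniform version of the variables of \cite{GHQ,Pestun,Kallen,JM}. For open algebras we give a canonical transformation that needs no auxiliary fields.

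Our second and main result concerns splittings without poles. These are the ones needed to expand the WT identity in $\e$ and obtain a linear identity for each supercharge. One example is known. In the first-order form of N=1 SYM \cite{CS}, the two supercharges of one chirality act linearly, as one sees from the BV action in \cite{BC}. We prove that, among the models with charged fields, there is no other. The proof allows any local change of fields and antifields and any finite number of auxiliary fields, and it assumes neither Lorentz covariance nor off-shell closure. Thus nine supercharges of N=4 SYM can be closed off shell \cite{Berkovits}, but not one can be made linear without poles.

Section~\ref{sec:geo} defines the problem and constructs the splitting with poles. Section~\ref{sec:reg} classifies the regular splittings. Two algebraic facts used there are proved in the appendices. Like the splitting problem itself, all our statements are classical.

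\section{Geometry of the Splitting}\label{sec:geo}

\subsection{Symmetries and constant ghosts}\label{sec:models}

We work in flat Euclidean space with complexified fields. The gauge algebra $\mathfrak g$ is that of a compact group. The models are the reductions to four dimensions of minimal SYM in $d$ dimensions:
\begin{itemize}
\item $d=4$ (N=1), with chiral multiplets and a superpotential made of quadratic and cubic terms. We keep the auxiliary fields $\aD$ and $\aF$.
\item $d=6$ (N=2), with massless hypermultiplets. We keep the auxiliary triplet of the vector multiplet.
\item $d=10$ (N=4).
\end{itemize}
The matter sector may be empty. We write $M=(\mu,m)$, so that the $A_m$ are the scalars of the vector multiplet. The symbol $\Phi$ stands for the fields, the gauge ghost $c$ and their antifields. The constant spinor $\e$ is commuting and has ghost number one.

We use the standard BV description of these models \cite{BBOW,MPW,ESW}. There is a local functional $S=S_0+S_1+S_2$, with $S_n$ of degree $n$ in $\e$, such that
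\begin{equation}\label{master}
\tfrac12(S,S)={\cal P}\,,\qquad Q\equiv(S,\cdot\,)\,,\qquad Q^2=({\cal P},\cdot\,)=K^M\partial_M\,.
\end{equation}
Here ${\cal P}$ is the quadratic generator of translations along $K$. The term $S_0$ is the ordinary BV action, and $S_1$ couples the antifields to the gauge-covariant supersymmetry variations. The term $S_2$ consists of $c^*K\cdot A$ and, for open algebras, of a constant bilinear in the antifields of the fermions. In particular,
\begin{equation}\label{QA}
QA_M=\nabla_Mc+\e\Gamma_M\lambda\,,\qquad Qc=-\tfrac12[c,c]+K^MA_M\,.
\end{equation}
These equations hold in $d$ dimensions, and after the reduction with $\partial_m=0$. With the translation ghost $v^\mu$, the full nilpotent BRST differential is
\begin{equation}
\cQ=Q+v^\mu\partial_\mu-K^\mu\frac{\partial}{\partial v^\mu}\,.
\end{equation}

We shall need the grading $\Delta$, equal to the four-dimensional canonical dimension plus half the ghost number. It is $\frac12$ for $c$, $1$ for vectors and scalars, $\frac32$ for fermions and $2$ for auxiliary fields. An antifield has $\Delta$ equal to $\frac72$ minus that of its field. Derivatives and masses have $\Delta=1$, and $\e$ has $\Delta=0$. Thus every field and antifield has $\Delta\geq\frac12$, the density of $S$ has $\Delta=4$, and $Q$ raises $\Delta$ by $\frac12$.

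\subsection{BV formulation of the problem}\label{sec:def}

By a {\it change of variables} we mean a formal power series $\Phi'=f(\Phi)$ with $f(0)=0$. It must have finitely many derivatives at each order and no explicit dependence on $x$, preserve ghost number and statistics, and have an inverse of the same kind. It may depend on the constant ghosts, and it need not be canonical.

Following \cite{GHQ}, we introduce backgrounds $\hat\phi$, which include the background ghost $\hat c$, and shift fields $\Omega$, with
\begin{equation}
\cQ\hat\phi=(\cQ\Phi)\big|_{\Phi=\hat\phi}+\Omega\,.
\end{equation}
Nilpotency fixes $\cQ\Omega$. The constant ghosts are regarded as backgrounds. A {\it splitting} is a local relation $\Phi=\Pi(\hat\phi,\xi)$ that reduces to a change of variables at $\hat\phi=0$. It determines the transformation $\cQ\xi$ of the quantum fields.

The splitting is {\it linear} if every term of $\cQ\xi$ that contains $\hat c$, $\e$ or $v$ is at most linear in $\xi$. As in \cite{GHQ}, this includes the closure terms. It is {\it completely linear} if all of $\cQ\xi$ is at most linear in $\xi$. It is {\it regular} if $\Pi$ and its inverse are power series in $\e$, $v$ and the mass parameters. The N=2 splitting of \cite{GHQ} is completely linear but not regular.

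A change of variables $f$, independent of $v$, defines the splitting
\begin{equation}\label{split}
\Phi=f^{-1}\big(f(\hat\phi)+\xi\big)\,.
\end{equation}
If $Q$ acts on $f(\Phi)$ as a linear operator $q$, then $\xi=f(\Phi)-f(\hat\phi)$ obeys
\begin{equation}\label{Qxi}
\cQ\xi=(q+v\cdot\partial)\,\xi-\Omega'\,,
\end{equation}
where $\Omega'$ is the variation of $f(\hat\phi)$ along $\Omega$. So (\ref{split}) is completely linear. In the same way, (\ref{split}) is linear if in the variables $f(\Phi)$ the gauge transformations have their usual form and the $\e$-dependent terms of $Q$ are linear.

We also allow finitely many further {\it auxiliary fields} $y$, of ghost number zero and either statistics, with antifields $y^*$. The meaning is the usual one \cite{Henneaux}. The extended $Q$ still vanishes at the origin and squares to $K\cdot\partial$. The passage to $(\Phi,y^*,Y)$, with $Y=Qy^*$, is a regular change of variables, and setting $y^*=Y=0$ gives back the original $Q$. As we recall in Appendix~\ref{app:aux}, one can then redefine $\Phi$ so that $Q\Phi$ is exactly that of the original model, while
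\begin{equation}\label{pairs}
Qy^*=Y\,,\qquad QY=K\cdot\partial\,y^*\,.
\end{equation}
The antighost, the Nakanishi--Lautrup field and their antifields also form pairs of this type. No new gauge symmetry is introduced, and in this sense we remain in the WZ gauge.

\subsection{Linearization of the full differential}\label{sec:lin}

Fix a constant covector $n_M\neq0$ and put $\kappa=n\cdot K$. Our first result is the following.

\medskip\noindent
{\bf (A)} {\it In every model of Section~\ref{sec:models} there is a canonical transformation that makes $Q$ linear, for all the supercharges at once. The transformation and its inverse are polynomial in the variables, their derivatives, the masses, $\e$ and $1/\kappa$. If the algebra closes off shell, it can be chosen to be a point transformation with unit Jacobian, independent of the Lagrangian.}
\medskip

It suffices to prove this in $d$ dimensions and then put $\partial_m=0$. Let $S^{[j]}$ be the part of $S$ of order $j$ in $\Phi$, and let $q=(S^{[2]},\cdot\,)$. Then $q\Phi=q(\partial)\Phi$, where $q(p)$ is a polynomial matrix with $q(p)^2=K\cdot p$. Differentiating this identity along $n$ gives
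\begin{equation}\label{hom}
\{q(p),h(p)\}=1\,,\qquad h(p)=\frac{n_M}{\kappa}\,\frac{\partial q(p)}{\partial p_M}\,.
\end{equation}
Extend $h\Phi=h(\partial)\Phi$ to an odd derivation that commutes with $\partial_M$. It lowers the ghost number by one and $\Delta$ by $\frac12$. By (\ref{hom}), the derivation $\{q,h\}$ counts the number of factors $\Phi$.

We now apply the usual normal-form iteration. Suppose that $S=S^{[2]}+S^{[j]}+\dots$ with $j\geq3$, the dots being of higher order. Since ${\cal P}$ is quadratic, the part of order $j$ of (\ref{master}) is $qS^{[j]}=0$. Therefore
\begin{equation}
S^{[j]}=qG\,,\qquad G=\frac1j\,hS^{[j]}\,.
\end{equation}
The functional $G$ is odd, has ghost number $-1$, and its density has $\Delta=\frac72$. The derivation $(\cdot\,,G)$ preserves $\Delta$ and adds $j-2\geq1$ factors $\Phi$. Each factor has $\Delta\geq\frac12$, so the series $\exp[\mp(\cdot\,,G)]$ terminate on every variable. They are mutually inverse polynomial canonical transformations.

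These transformations preserve ${\cal P}$, because $G$ is translation invariant. The first of them maps $S$ to $S-qG+\dots$, which has no terms of order $3,\dots,j$. A density with $\Delta=4$ has at most eight factors, so after at most six steps we reach
\begin{equation}\label{free}
S[\Phi]=S^{[2]}[\Phi']\,.
\end{equation}
Hence $Q\Phi'=q\Phi'$. Off-shell closure has not been used, so hypermultiplets and all sixteen supercharges of N=4 SYM are included.

When the algebra closes off shell there is a formula in closed form. In this case $Q$ acts on the fields and $c$ without involving the antifields. Let ${\cal U}$ be the vector space spanned by these variables, and let $q_0,h_0$ be the maps of ${\cal U}$ given by $q,h$ at $p=0$. We have $q_0^2=0$ and $\{q_0,h_0\}=1$. It follows that $\bar h=h_0q_0h_0$ obeys
\begin{equation}\label{hbar}
\bar h^2=0\,,\qquad\{q_0,\bar h\}=1\,.
\end{equation}
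For $u\in{\cal U}$ we define
\begin{equation}\label{closed}
u'=\bar hq_0u+Q(\bar hu)\,.
\end{equation}
Equation (\ref{hbar}) gives $(\bar hu)'=\bar hu$, and $q_0^2=0$ gives $(q_0u)'=Q(\bar hq_0u)$. Applying $Q$ to (\ref{closed}) we obtain the linear rule
\begin{equation}
Qu'=(q_0u)'+K\cdot\partial\,(\bar hu)'\,.
\end{equation}

Every term of $u'-u=(Q-q_0)(\bar hu)$ contains a derivative or a product of fields, so it involves only fields with smaller $\Delta$ than $u$. The map is therefore triangular, with polynomial inverse and unit Jacobian. Its lift to the antifields is canonical and polynomial. Only the transformation rules have entered, and this completes the proof of (A).

\subsection{An example: N=1 SYM with matter}

In two-component notation, and with suitable normalizations,
\begin{gather}
q_0A_{\a\dot\a}=\e_\a\bar\lambda_{\dot\a}+\lambda_\a\bar\e_{\dot\a}\,,\qquad
q_0\lambda_\a=\e_\a\aD\,,\qquad q_0\bar\lambda_{\dot\a}=-\bar\e_{\dot\a}\aD\,,\nonumber\\
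q_0c=K\cdot A\,,\qquad q_0\varphi=\e\psi\,,\qquad q_0\psi_\a=\e_\a\aF\,.
\end{gather}
Choose constant spinors $\eta,\bar\eta$, and put $z=\eta\e$ and $\bar z=\bar\eta\bar\e$. For $n=\eta\bar\eta$ we have $\kappa\propto z\bar z$. We write $A_{\eta\bar\eta}=\eta^\a\bar\eta^{\dot\a}A_{\a\dot\a}$ and so on, so that $K\cdot A\propto A_{\e\bar\e}$. The fields fall into the pairs
\begin{equation}
\begin{array}{c|ccccc|cc}
X&c&A_{\eta\bar\eta}&A_{\e\bar\eta}&A_{\eta\bar\e}&\bar z\,\eta\lambda-z\,\bar\eta\bar\lambda&\varphi&\eta\psi\\[2pt]\hline
\rule{0pt}{13pt}q_0X&K\cdot A&\bar z\,\eta\lambda+z\,\bar\eta\bar\lambda&\bar z\,\e\lambda&z\,\bar\e\bar\lambda&2z\bar z\,\aD&\e\psi&z\,\aF
\end{array}
\end{equation}
with two similar pairs for the antichiral multiplet. For $z\bar z\neq0$ these entries form a basis of ${\cal U}$. We may then solve (\ref{hbar}) by $\bar hX=0$ and $\bar h(q_0X)=X$. The new variables are $X$ and $X'=QX$, and $QX'=K\cdot\partial X$.

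For instance, $Q\varphi=\e\psi-c\varphi$, and (\ref{split}) gives
\begin{equation}
\varphi=\hat\varphi+\xi_\varphi\,,\qquad c=\hat c+\xi_c\,,\qquad
\e\psi=\e\hat\psi+\xi'_\varphi+\hat c\,\xi_\varphi+\xi_c\,\hat\varphi+\xi_c\,\xi_\varphi\,.
\end{equation}
The same variables serve for the MSSM. Its soft terms can be introduced through an external gauge-singlet chiral multiplet \cite{GG,Hollik}, which does not alter the off-shell rules of the dynamical fields.

For pure N=2 SYM we take $n$ along the scalar $\phi$ and keep only the scalar and vector supercharges. Then $\kappa\propto\omega^2$, and the choice $X=(c,A_\mu,\chi_{\mu\nu},\bar\phi)$ gives the variables of \cite{GHQ}, up to a linear redefinition.

\subsection{Gauge fixing}

For a closed algebra we add the pair $Q\bar c=b$, $Qb=K\cdot\partial\bar c$. We put $\Sigma=S_{\rm cl}+\cQ\Psi$, where $S_{\rm cl}$ is the invariant classical action and $\Psi$ is any gauge-fixing fermion. Then $\cQ\Sigma=0$, and by (\ref{Qxi}) this is a linear WT identity for gauge transformations, supersymmetry and translations together. For an open algebra $\Psi$ enters the transformation rules through the closure terms, and we claim nothing beyond the splitting itself.

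Equation (\ref{free}) also shows the cost of the poles. Once $\kappa$ is inverted, even the interaction can be transformed away. It is therefore important to know when they can be avoided.

\section{Regular Splittings for Super Yang--Mills}\label{sec:reg}

Let $W\neq0$ be a linear space of supercharges, and restrict $\e$ to $W$. Our main result is the following.

\medskip\noindent
{\bf (B)} {\it Consider a model of Section~\ref{sec:models} in which $\mathfrak g$ is non-abelian or acts non-trivially on the matter. A regular linear splitting for $\e\in W$ exists, possibly after adding finitely many auxiliary fields, if and only if the model has N=1, all its chiral multiplets are gauge singlets, and $W$ consists of supercharges of one chirality.}
\medskip

We first give the splitting in the allowed case, and then prove that the conditions are necessary.

\subsection{N=1 SYM in first-order form}

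Singlet chiral multiplets decouple from the gauge fields and already transform linearly, so we consider the vector multiplet. The linear rules (\ref{first}) below are known \cite{CS,BC}. We have to check that they follow from the usual ones by a regular change of variables.

In this subsection $a,b$ are dotted indices, and the only supersymmetry ghost is $\e_a$, so that $K=0$. Put
\begin{equation}
F_{ab}=[\nabla_{1a},\nabla_{2b}]+[\nabla_{1b},\nabla_{2a}]\,,\qquad
E_a=\nabla_{1a}\lambda_2-\nabla_{2a}\lambda_1\,.
\end{equation}
Up to a total derivative, the Lagrangian is $\Tr(\frac14F^{ab}F_{ab}-\bar\lambda^aE_a+\frac12\aD^2)$, and
\begin{equation}
\delta A_{\a a}=\e_a\lambda_\a\,,\quad\delta\lambda_\a=0\,,\quad
\delta\bar\lambda^a=F^{ab}\e_b+\aD\e^a\,,\quad\delta\aD=\e^aE_a\,.
\end{equation}
Invariance and $\delta^2=0$ follow from $\delta F_{ab}=\e_aE_b+\e_bE_a$ and $\delta E_a=0$.

Add a symmetric adjoint field $y_{ab}$ with $\delta y_{ab}=0$ and Lagrangian $-\frac14\Tr y^{ab}y_{ab}$, and make the point transformation $B_{ab}=F_{ab}+y_{ab}$. Apart from the terms containing $c$, the BV density is now the trace of
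\begin{align}
&\tfrac12B^{ab}F_{ab}-\tfrac14B^{ab}B_{ab}-\bar\lambda^aE_a+\tfrac12\aD^2-\e_a\lambda_\a A^{*\a a}\nonumber\\
&\qquad-F^{ab}J_{ab}-\aD\,\e^a\bar\lambda^*_a-E_a\big(\e^a\aD^*+2B^{*ab}\e_b\big)\,,\label{Sa}
\end{align}
where $J_{ab}=\frac12(\e_a\bar\lambda^*_b+\e_b\bar\lambda^*_a)$. Next put
\begin{equation}
B'_{ab}=B_{ab}-2J_{ab}\,,\qquad\aD'=\aD-\e^a\bar\lambda^*_a\,,\qquad
\bar\lambda'^a=\bar\lambda^a-\e^a\aD^*-2B^{*ab}\e_b\,.
\end{equation}
This map is canonical, since $(B',\bar\lambda')=(\aD',\bar\lambda')=0$. It is gauge covariant, so it preserves the terms containing $c$. Using $\Tr J^{ab}J_{ab}=-\frac12\Tr(\e^a\bar\lambda^*_a)^2$, we rewrite (\ref{Sa}) as
\begin{equation}
\tfrac12B'^{ab}F_{ab}-\tfrac14B'^{ab}B'_{ab}-\bar\lambda'^aE_a+\tfrac12\aD'^2-\e_a\lambda_\a A^{*\a a}-B'^{ab}J_{ab}\,.
\end{equation}
The terms containing $\e$ are now quadratic. They generate
\begin{equation}\label{first}
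\delta A_{\a a}=\e_a\lambda_\a\,,\qquad\delta\bar\lambda'^a=B'^{ab}\e_b\,,\qquad
\delta\lambda=\delta B'=\delta\aD'=0\,,
\end{equation}
and linear rules for the antifields. Thus (\ref{split}) is a regular linear splitting.

\subsection{The linearized differential}\label{sec:tools}

Suppose now that a regular linear splitting exists. We fix $\e\neq0$ in $W$ and set the masses to zero. Since $Q$ vanishes at the origin, it is consistent to put $\hat\phi=\Omega=0$. We also put $v=0$.\footnote{If the splitting depends on $v$, then $\cQ\xi$ and $Q\xi$ differ at $v=0$ by $K^\mu\partial\xi/\partial v^\mu$. This term plays no role: Section~\ref{sec:K} uses linearity only at first order in $\e$, and in Section~\ref{sec:K0} we have $K=0$.} The splitting becomes a change from the {\it old} variables $(\Phi,y^*,Y)$ of (\ref{pairs}) to {\it new} variables $\xi$. We write $Q=s+Q_1+Q_2+\dots$ according to the degree in $\e$. In the new variables the $Q_n$ are linear, whereas $s$ may be any non-linear differential.

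The variables take values in a finite-dimensional space
\begin{equation}
L=L^0\oplus L^1\oplus L^2\oplus L^3\,,
\end{equation}
where $L^j$ corresponds to ghost number $1-j$. We call $j$ the degree. However many auxiliary fields are present, $L^0$ contains only the anticommuting ghost $c$, and $L^3$ only $c^*$. The linear part of $Q$ acts on waves $\ell\,e^{p\cdot x}$, with $\ell\in L$ and $p\in\mathbb C^4$, as a polynomial matrix
\begin{equation}
q(p)=\sigma(p)+\rho(p)\,,\qquad\rho=\rho_1+\rho_2+\dots
\end{equation}
Here $\sigma$ comes from $s$ and has degree $1$, while $\rho_n$ comes from $Q_n$ and has degree $1-n$.

Choose $t$ in a Cartan subalgebra so that no non-zero weight of the model vanishes on it. We call its eigenvalues {\it charges}. The rank $r$ of ${\rm ad}\,t$ is the number of roots of $\mathfrak g$. Evaluate the bilinear part of $Q$ on the ghost $t\,e^{k\cdot x}$ and the wave $\ell\,e^{p\cdot x}$, and write the result as
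\begin{equation}
T(k,p)\,\ell\;e^{(k+p)\cdot x}\,.
\end{equation}
The matrix $T(k,p)$ is polynomial. We choose the signs so that, in the old variables, $T(0,p)$ is the generator $t$ on $\Phi$ and zero on $y^*,Y$. In the new variables $t$ denotes the image of this constant ghost in $L^0$. There $T(k,p)$ comes from $s$ alone, so it has degree zero and is independent of $\e$.

We need two properties of these matrices. The first describes a change of variables with linear part $U(p)$. Since $q(0)t=0$, expanding to second order gives
\begin{equation}\label{change}
q(p)\to U\,q(p)\,U^{-1}\,,\qquad T(0,p)\to U\big(T(0,p)+[q(p),C(p)]\big)U^{-1}\,,
\end{equation}
where $C$ comes from the quadratic part of the change, evaluated on $t$. At each order in the variables the change is polynomial in $\e$, by ghost number, so (\ref{change}) makes sense for numerical $\e$.

At $\e=0$ the same formula holds with $\sigma$ in place of $q$, and with $C$ of degree $-1$. So, in the new variables too, $T(0,p)$ commutes with $\sigma(p)$ and acts on its cohomology as $t$. Moreover, $\sigma(0)$ vanishes on $L^0$ and has no component in $L^3$. Hence $[\sigma(0),C]$ vanishes on both these spaces, and
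\begin{equation}\label{rank}
{\rm rank}\,T(0,0)\big|_{L^0}={\rm rank}\,T(0,0)\big|_{L^3}=r\,.
\end{equation}
At first order in $\e$, (\ref{change}) alters $\rho_1$ by a conjugation and by a commutator with $\sigma$. The map that $\rho_1$ induces on the cohomology of $\sigma$ is therefore the same in both sets of variables.

The second property uses linearity, and holds in the new variables:
\begin{equation}\label{inter}
\rho_n(p+k)\,T(k,p)=T(k,p)\,\rho_n(p)\,.
\end{equation}
Indeed, $Q^2$ has no bilinear term, so each $\rho_n$ is a derivation of the bilinear part of $s$. This gives (\ref{inter}), up to a term in which $\rho_n$ acts on the ghost $t\,e^{k\cdot x}$. For $n\geq2$ that term vanishes because $\rho_n$ lowers the degree. For $n=1$ it vanishes because $\rho_1$ reverses the statistics, and $L^0$ contains no commuting ghost.

\subsection{Translations and central charges}\label{sec:K}

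We show first that $K^\mu=0$. Take $p\neq0$ with $p^2=0$. In degree one, the cohomology of $\sigma(p)$ consists of the plane-wave solutions modulo gauge transformations. By the hypothesis of (B) it contains a state of non-zero charge. On this cohomology $\rho_1(p)^2=K\cdot p$, because $\rho_1^2+\{\sigma,\rho_2\}=K\cdot p$ in the old variables.

In the new variables, let ${\cal E}\subset L$ be the generalized eigenspace of $\rho_1(p)^2$ with eigenvalue $K\cdot p$. The matrices $\sigma(p)$ and $T(0,p)$ commute with $\rho_1(p)^2$, and all the cohomology comes from ${\cal E}$. Hence $T(0,p){\cal E}\neq0$, and by continuity $T(k,p){\cal E}\neq0$ for small $k$. By (\ref{inter}), a power of $\rho_1(p+k)^2-K\cdot p$ annihilates this space. Therefore
\begin{equation}
\det\big(\rho_1(p+k)^2-K\cdot p\big)=0
\end{equation}
for small $k$, and then for all $k$, the determinant being a polynomial.

Taking $k=-p$, we see that $K\cdot p$ is an eigenvalue of the fixed matrix $\rho_1(0)^2$ for every null $p\neq0$. This matrix has finitely many eigenvalues and $p$ can be rescaled, so $K\cdot p=0$. The null vectors span $\mathbb C^4$, and thus $K^\mu=0$.

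For $d=6$ and $10$ we show next that $K^m=0$. Take a null vector $u\in\mathbb C^{d-4}$ and a formal parameter $\tau$, and consider the constant configuration
\begin{equation}\label{coulomb}
A_m=\tau\,u_m\,t\,,
\end{equation}
with all the other old variables equal to zero. Both $s$ and $Q_1$ vanish there. Since $A_m$ enters them through covariant derivatives, their linearizations on waves of charge $e\neq0$ are those of the $d$-dimensional theory at the momentum
\begin{equation}
P=(p_\mu,\;\tau e\,u_m)\,.
\end{equation}
For null $p\neq0$ this momentum is null. The cohomology of the linearized $s$, over the field $\mathbb C((\tau))$ of Laurent series, thus has a non-zero part of charge $e$. On it the linearized $Q_1$ squares to $K\cdot P$.

This statement survives the change of variables. To first order in $\e$, the change replaces $Q_1$ by $Q_1+[s,V]$, with $V$ a vector field linear in $\e$, and then applies a map independent of $\e$. The component of $V$ along a variable of ghost number $g$ is $\e$ times a function of ghost number $g-1$, with the statistics of that variable. It can be non-zero on (\ref{coulomb}) only for a commuting variable with $g=1$, and there is none. So $V$ vanishes on (\ref{coulomb}). The linearization of $[s,V]$ is then a commutator with the linearized $s$, and does not affect the cohomology.

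In the new variables, however, $Q_1$ is linear. Its linearization about any configuration is the same complex matrix $\rho_1(p)$. Hence
\begin{equation}
K\cdot P=\tau e\,u_mK^m
\end{equation}
is an eigenvalue of $\rho_1(p)^2$, and cannot depend on $\tau$. This gives $u_mK^m=0$. Null vectors span $\mathbb C^2$ and $\mathbb C^6$, so $K^m=0$.

We have proved that $K=0$ on $W$. This already excludes the scalar supercharge of N=2 SYM, for which $K\cdot A\propto\omega^2\phi$. The singularity at $\omega=0$ in \cite{GHQ} is therefore unavoidable.

\subsection{Nilpotent supercharges}\label{sec:K0}

We now have $K=0$, so $q(p)^2=0$ for all $p$. In this subsection $q,\sigma,\rho$ and $T$ are taken at zero momenta. Let $H$ be the cohomology of $q$. By (\ref{change}), $T$ commutes with $q$ and acts on $H$ as $t$. Let $H'\subset H$ be the part of non-zero charge.

The derivative $q_j$ of $q(p)$ along a direction $a_j\in\mathbb C^4$, at $p=0$, anticommutes with $q$ and so acts on $H$. A change of variables alters it by a conjugation and a commutator with $q$. Its action on $H$ can therefore be computed in the old variables, where the pairs (\ref{pairs}) drop out and $q$ is a direct sum over free multiplets.

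We do this in Appendix~\ref{app:coh}. There are two directions $a_1,a_2$ for which
\begin{equation}\label{quarter}
{\rm rank}\,(q_1q_2)\big|_{H'}=\tfrac14\dim H'\,.
\end{equation}
Furthermore,
\begin{equation}\label{dims}
\dim H'=r\,N_V+N_{\rm mat}\,,\qquad
N_V\geq\begin{cases}8&d=4\,,\\12&d=6,10\,,\end{cases}
\end{equation}
where $N_{\rm mat}\geq0$, and $N_{\rm mat}>0$ if there is charged matter.

Linearity gives a bound in the opposite direction. The idea is that a short complex can carry only a limited amount of such cohomology, as in the inequalities of \cite{ABI} for differential modules. We work in the new variables, and let $T_j$ be the derivative of $T(k,0)$ along $a_j$ at $k=0$. Differentiating (\ref{inter}) and summing over $n$ gives
\begin{equation}
(\partial_j\rho)\,T=[T_j,\rho]\,,
\end{equation}
where $\partial_j$ is the momentum derivative along $a_j$. Consequently
\begin{equation}\label{Z}
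Z_j\equiv q_jT-[T_j,q]=(\partial_j\sigma)\,T-[T_j,\sigma]\,.
\end{equation}
The first expression shows that $Z_j$ anticommutes with $q$ and induces $q_jt$ on $H$. The second shows that $Z_j$ has degree exactly one.

Consider $R=TZ_1Z_2T$. It induces $q_1q_2t^4$ on $H$, so by (\ref{quarter}) its rank is at least $\frac14\dim H'$. On the other hand, $R$ has degree two, and its only components are $L^0\to L^2$ and $L^1\to L^3$. The first factors through $T|_{L^0}$ and the second through $T|_{L^3}$. By (\ref{rank}), the rank of $R$ is at most $2r$. We conclude that
\begin{equation}\label{bound}
r\,N_V+N_{\rm mat}\leq8r\,.
\end{equation}

Comparison with (\ref{dims}) shows that there is no charged matter. The hypothesis of (B) then gives $r>0$, and (\ref{bound}) excludes $d=6$ and $d=10$. For $d=4$ the condition $K^{\a\dot\a}\propto\e^\a\bar\e^{\dot\a}=0$ says that every element of $W$ is chiral. Since $W$ is a linear space, all its elements have the same chirality. This completes the proof of (B).

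The same data show that the singularities in (A) are necessary. Consider a massless model with charged fields, and suppose that $Q$ could be made linear at some $\e\neq0$ with $K=0$. Then $T$ would vanish in the new variables. But by (\ref{change}) it acts as $t$ on $H'$, and $H'\neq0$ by (\ref{dims}). Since $n$ in (A) is arbitrary, $Q$ can be made linear at a given $\e\neq0$ if and only if $K\neq0$.

\section{Conclusions and Outlook}

We have determined when the splitting problem of \cite{GHQ} can be solved for N=1, N=2 and N=4 gauge theories in the WZ gauge. If one component of $\e\Gamma^M\e$ may be inverted, there is a polynomial solution for all the supercharges, whether the algebra is closed or open. If the splitting must be regular and some field is charged, only one chiral half of N=1 SYM without charged matter remains. For the MSSM the first result gives a super BFM of the same kind as the N=2 construction of \cite{GHQ}. The second rules out a version without poles in the ghosts that stays regular when the $\mu$-term and the soft terms are switched off.

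The proof also shows what a regular construction has to give up. It used locality, the finite number of fields, regularity in the masses, and the absence of local ghosts other than $c$. Superspace avoids the conclusion because its ghosts have commuting partners. It would be interesting to find the smallest ghost sector that permits a linear chiral half for the MSSM. The renormalization of the splitting of Section~\ref{sec:lin} has not been studied here.

\appendix

\section{Cohomology of the free multiplets}\label{app:coh}

Let $\e\neq0$ and $K=0$. We use the following standard properties of such spinors \cite{ESW,Nil}. The space
\begin{equation}
I=\{\e\Gamma^M\e'\;:\;\e'\ \text{arbitrary}\}\subset\mathbb C^d
\end{equation}
is isotropic and has dimension $d/2$. For $d=4$ the spinor $\e$ is chiral. For $d=6$ it has the form $\e^i=w^i\zeta$, where $i$ is the $SU(2)_R$ index. Below, $H$ denotes the cohomology of $q=q(0)$ on a free multiplet, or on its part of a given charge.

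We first prove (\ref{quarter}). The kernel of the projection $I\to\mathbb C^4$ is isotropic in $\mathbb C^{d-4}$, so its dimension is at most $d/2-2$. The image thus has dimension at least two. We can choose $\e_1,\e_2$ and $a_1,a_2$ with
\begin{equation}
2(\e\Gamma^\mu\e_i)\,a_{j\mu}=\delta_{ij}\,.
\end{equation}
In the old variables the identity $q(p)^2=K\cdot p$ holds for all $\e$, whether or not it lies in $W$. Let $\theta_i$ be the derivative of $q$ with respect to $\e$ along $\e_i$. The first derivatives of the identity at $p=0$ show that $q_j$ and $\theta_i$ act on $H$. The second derivatives give, on $H$,
\begin{equation}
\{q_i,q_j\}=0\,,\qquad\{q_j,\theta_i\}=\delta_{ij}\,.
\end{equation}
Hence ${\rm im}\,q_1=\ker q_1$, and this space has half the dimension of $H$. It is preserved by $q_2$ and $\theta_2$, so the same argument applies to $q_2$ on it. The rank of $q_1q_2$ is therefore $\frac14\dim H$. In particular, $\dim H$ is a multiple of four.

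We now prove (\ref{dims}). Let $N_V$ be $\dim H$ for one abelian vector multiplet. At zero momentum $c$ and $A_M$ appear in no linear transformation rule, and $\lambda$ appears only in $qA_M=\e\Gamma_M\lambda$. Also $qc=0$. This gives the following independent classes.
\begin{itemize}
\item The direction $c$ gives one class.
\item The directions $A_M$ modulo $I$ give $d/2$ classes.
\item For $d=6$, the gauginos with $\e\Gamma_M\lambda=0$ span $8-3=5$ closed directions. The gaugino components of exact vectors come from the auxiliary triplet, and span at most three dimensions. This leaves at least two classes.
\end{itemize}
We have found $3$, $6$ and $6$ classes for $d=4$, $6$ and $10$.

Since $q$ is generated by a quadratic action, the pairing of fields with antifields descends to a non-degenerate pairing on $H$. The classes above contain no antifields, so they span an isotropic subspace. Hence $N_V\geq6$, $12$ and $12$ respectively. For $d=4$, divisibility by four raises the bound to $8$. There are $r$ charged copies of this multiplet.

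Finally, every matter multiplet contains a scalar with vanishing supersymmetry variation. For $d=4$ it is $\varphi$ or $\bar\varphi$, according to the chirality of $\e$. For $d=6$ it is $w_i\varphi^i$, because $\delta\varphi^i=w^i\zeta\psi$. A scalar direction on which this combination is non-zero is not exact. It is closed, since in the massless theory the scalars enter the linear rules only through their derivatives. Charged matter therefore gives $N_{\rm mat}>0$.

\section{Decoupling of the auxiliary fields}\label{app:aux}

This is the standard argument for contractible pairs. In the variables $(\Phi,y^*,Y)$, equation (\ref{pairs}) follows from $Q^2=K\cdot\partial$. Let $\iota$ be the odd derivation with $\iota Y=y^*$ and $\iota y^*=\iota\Phi=0$. It commutes with $\partial_\mu$, so ${\cal N}=\{Q,\iota\}$ commutes with $Q$.

Let ${\cal I}$ be the ideal generated by $y^*$, $Y$ and their derivatives. We have ${\cal N}y^*=y^*$, ${\cal N}Y=Y$ and ${\cal N}\Phi\in{\cal I}$. Thus ${\cal N}$ acts on ${\cal I}^j/{\cal I}^{j+1}$ as multiplication by $j$. On series truncated at order $l$ in the variables, the operator $\prod_{j=1}^l(1-{\cal N}/j)$ projects onto $\ker{\cal N}$ along ${\cal I}$.

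Let $\tilde\Phi$ be the projection of $\Phi$. Then $(\tilde\Phi,y^*,Y)$ is a regular change of variables, and $\tilde\Phi$ generates the algebra $\ker{\cal N}$. This algebra is preserved by $Q$ and is isomorphic to the quotient by ${\cal I}$. Hence $Q$ acts on $\tilde\Phi$ as in the original model.

\end{document}
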